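\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\newcommand{\rem}{\medskip\noindent{\sc Remark. }}

\begin{document}

\title[Hermite interpolation with arbitrary diagrams]{Maximal rank for generic Hermite interpolation with arbitrary Ferrers diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that general translates of arbitrary finite subschemes of $\C^n$ of order at most $m$ impose the expected number of conditions on polynomials of degree $d\geq Cm(\log 2m)^{c_n}$, where $c_2=1/2$. The bound is optimal up to the logarithmic factor. In this range it determines the generic basis of Hermite interpolation, for arbitrary Ferrers diagrams and every total degree ordering. It also shows that a general embedding of any finite scheme in a projective variety has maximal rank, provided that each connected component carries at most an inverse polylogarithmic share of the length.
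\end{abstract}

\maketitle

\section{Introduction.}

We work over $\C$. Let $\N=\{0,1,2,\dots\}$, and let logarithms be to base $2$. For an integer $b$ put $[b]=\{0,\dots,b-1\}$, and for a vector $b$ put $[b]=\prod_j[b_j]$. Let $T_d=T^n_d=\{\alpha\in\N^n:|\alpha|<d\}$. For a finite set $D\subset\N^n$ we write $V_D$ for the span of the monomials with exponents in $D$.

A \emph{Ferrers diagram} is a finite set $F\subset\N^n$ closed under decreasing coordinates. For a node $p\in\C^n$, the equations $\partial^\alpha f(p)=0$, $\alpha\in F$, define a finite scheme $F(p)$. The diagram $T_m$ gives a point of multiplicity $m$. We say that a finite scheme $Z\subset\C^n$ has \emph{order at most $m$} if polynomials of degree less than $m$ map onto $H^0(\mathcal O_Z)$. For $F(p)$ this means $F\subset T_m$.

Given diagrams $F_1,\dots,F_r$ and a monomial ordering, the standard monomials of the ideal of $\bigcup F_i(p_i)$ are the same for almost all nodes. They form the \emph{generic basis}. For the lexicographic ordering it is described in \cite{ASTW}. Dumnicki \cite{D1} asked for which sequences of diagrams the generic basis for a total degree ordering lies in a given $T_d$. The best one can expect is that it consists of the first $\sum\#F_i$ monomials.

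Most earlier results concern multiple points. Alexander and Hirschowitz \cite{AH} proved that general points of multiplicity at most $m$ impose the expected number of conditions in all degrees $d\geq d_0(m)$, without giving an explicit $d_0$. In the plane, \cite{D1} obtains this from the presence of about $m^2$ nodes of one fixed small order. The Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture is known for multiplicities at most $11$ \cite{DJ}, for equal multiplicities at most $42$ \cite{D2}, and for at least $4m^2$ points of multiplicity $m$ \cite{R}. Nagata's conjecture and the maximality of Seshadri constants at many points were recently proved by OpenAI \cite{O}; see also \cite{Te,Br,I,LU}. These last results concern equal multiplicities and give the expected count asymptotically, not exactly.

For other schemes, maximal rank has been studied in special classes: curvilinear schemes \cite{CM}, subschemes of double points \cite{BO}, and schemes of simple plane singularities \cite{R}. Shustin \cite{S} treats arbitrary plane schemes, but proves independence of the conditions only while they fill at most a fixed fraction of the space.

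We obtain the exact count for all finite schemes, in every dimension, with an almost linear bound on the degree. Put
$$c_1=0,\qquad c_n=\frac{(2n-1)c_{n-1}+1}{n},$$
so that $c_2=1/2$ and $c_3=7/6$.

\begin{thm}\label{translates}
For every $n$ there is a constant $C$ with the following property. Let $Z_1,\dots,Z_r\subset\C^n$ be finite schemes of order at most $m$, and let
$$d\geq Cm(\log 2m)^{c_n}.$$
Then the polynomials of degree at most $d$ which vanish on general translates of $Z_1,\dots,Z_r$ form a space of dimension
$$\max\Big\{0,\binom{n+d}{n}-\sum_{i=1}^r\operatorname{length}Z_i\Big\}.$$
\end{thm}

\begin{thm}\label{basis}
For every $n$ there is a constant $C$ with the following property. Let $F_1,\dots,F_r\subset T_m$ be Ferrers diagrams with
$$N=\sum\#F_i\geq Cm^n(\log 2m)^{nc_n}.$$
Then for every total degree ordering the generic basis consists of the first $N$ monomials.
\end{thm}

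Thus in this range the generic basis lies in $T_d$ if and only if $N\leq\#T_d$. If the schemes may also be moved by changes of local coordinates, only their lengths matter.

\begin{thm}\label{embed}
Let $X$ be a projective variety of dimension $n$ in a projective space. There is a constant $C=C(n,\deg X)$ with the following property. Let $Z$ be any finite scheme whose tangent spaces have dimension at most $n$ and whose connected components have length at most $\ell$. Suppose that
$$\operatorname{length}Z\geq C\ell(\log2\ell)^{nc_n}.$$
Then for a general embedding of $Z$ in the smooth locus of $X$, the map $H^0(\mathcal O_X(d))\to H^0(\mathcal O_Z(d))$ has maximal rank for every $d\geq0$.
\end{thm}

For $n\geq2$ and $m\geq 2$, two points of multiplicity $m$ violate the conclusion of Theorem \ref{translates} in degree $2m-2$. So only the logarithmic factor and the constant could be improved. We do not know whether that factor is needed, and our theorems do not settle the SHGH conjecture.

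The proof starts from the reduction method of \cite{D1}, which removes nodes one at a time. For arbitrary diagrams this stops with a remainder whose thickness is comparable to that of the nodes. To go further one needs thinner and thinner nodes. The main new step, Proposition \ref{split}, produces them: a handle of a hyperelliptic curve allows us to replace a node by any prescribed fraction of itself.

The idea of placing a point at an irrational depth in the neck of a degenerating curve comes from \cite{O}, as explained in \cite{Te,Br}. There it shears the set of monomials, while here it cuts a node. Taking part of a node is also the purpose of the differential Horace method \cite{AH,R}. Compressions and degenerations along a curve are standard; see \cite{I,LU}.

Sections 2--4 develop the tools. Section 5 proves Theorems \ref{translates} and \ref{basis}. Section 6 proves Theorem \ref{embed} and treats arbitrary linear conditions.

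\section{Generically correct problems.}

Let $\F=(F_1,\dots,F_r)$ be a sequence of Ferrers diagrams and put $|\F|=\sum\#F_i$. Let $V$ be a space of holomorphic functions on a connected open subset of $\C^n$, with $\dim V=|\F|$. As in \cite{D1}, we call $(\F,V)$ \emph{generically correct} if, for some nodes $p_i$, no nonzero element of $V$ vanishes on all $F_i(p_i)$. This says that a determinant is not identically zero, so it then holds for almost all nodes. We write $(\F,D)$ for $(\F,V_D)$. When $V$ consists of polynomials, we use the same term for translates of arbitrary finite schemes.

The following facts will be used throughout.
\begin{enumerate}
\item[(a)] Suppose that bases of spaces $V_\eta$ converge locally uniformly to a basis of $V$ as $\eta\to0$. If $(\F,V)$ is generically correct, then so is $(\F,V_\eta)$ for small $\eta$.
\item[(b)] The substitutions $x_j\mapsto a_jx_j+b_j$, $a_j\neq0$, preserve generic correctness of $(\F,V)$.
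\item[(c)] Let $W$ be an $N$-dimensional space of functions of one variable. If its Wronskian is nonzero at $x_0$, then $W$ contains functions with each order of vanishing $0,\dots,N-1$ at $x_0$. Hence, after the substitution $x\mapsto x_0+\eta x$, it converges to the polynomials of degree less than $N$. This applies to almost all $x_0$.
\item[(d)] By Vandermonde's determinant, a nonzero polynomial in one variable with at most $N$ terms vanishes at $1$ to order less than $N$. So (c) applies to a span of $N$ monomials with $x_0=1$.
\end{enumerate}

We single out the first variable. Put $k=n-1$ and write the coordinates as $(x,y_1,\dots,y_k)$. A Ferrers diagram $D$ is determined by its \emph{height}
$$\hgt_D(\gamma)=\#\{a:(a,\gamma)\in D\},\qquad\gamma\in\N^k.$$
Let $e_j$ be the unit vectors. We call $D$ \emph{gentle} if $\hgt_D(\gamma)\leq\hgt_D(\gamma+e_j)+1$ for all $\gamma,j$. We call it \emph{$t$-steep} if $\hgt_D(\gamma)\geq\hgt_D(\gamma+e_j)+t$ whenever $\hgt_D(\gamma+e_j)>0$. For a $t$-steep $D$, the space $V_D$ is invariant under the substitutions $y_j\mapsto y_j+\psi_j(x)$ with $\deg\psi_j\leq t$.

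\begin{lem}\label{coord}
Let $F$ be gentle, and let $x'=\psi(x)$, $y_j'=\phi_j(x,y_j)$ be local coordinates near $p$. Then $F(p)$ is the same scheme in both coordinate systems.
\end{lem}

\begin{proof}
Centre both systems at $p$, and let $(a,\gamma)\notin F$. Then $x'^ay'^\gamma$ lies in the ideal generated by the monomials $x^{a+|\gamma-\gamma'|}y^{\gamma'}$, $\gamma'\leq\gamma$. Their exponents are outside $F$, because $F$ is gentle. So one ideal contains the other, and they have the same colength.
\end{proof}

\begin{lem}\label{borel}
Let a connected solvable linear algebraic group act on a projective scheme $Y$. An invariant open subset containing all fixed points is equal to $Y$.
\end{lem}

\begin{proof}
Otherwise its complement has a fixed point, by Borel's theorem.
\end{proof}

\section{Reductions.}

To \emph{compress} a finite set $D\subset\N^n$ in direction $j$ is to replace its intersection with each line parallel to the $j$-th axis by the initial segment of that line of the same size. Compress in the directions $1,\dots,n$ cyclically until nothing changes, and denote the resulting Ferrers diagram by $D^\downarrow$. This operation preserves cardinality and inclusion, and it fixes Ferrers diagrams. By (a)--(d), generic correctness of $(\F,D^\downarrow)$ implies that of $(\F,D)$.

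If $F\subset D$ are Ferrers diagrams, we call $(D\setminus F)^\downarrow$ the \emph{reduction of $D$ by $F$}. It is contained in $D$.

\begin{lem}\label{reduce}
Let $D'$ be the reduction of $D$ by $F$. If $(\F,D')$ is generically correct, then so is $((\F,F),D)$.
\end{lem}

\begin{proof}
The elements of $V_D$ vanishing on $F(0)$ form the space $V_{D\setminus F}$.
\end{proof}

\begin{lem}\label{box}
A Ferrers diagram $D\subset[H]$ with $\#D\geq\theta\,\#[H]$, $\theta>0$, contains the box $[b]$ with $b_j=\lceil\theta H_j/n\rceil$.
\end{lem}

\begin{proof}
Otherwise each $\alpha\in D$ has $\alpha_j<b_j-1$ for some $j$. Then $\#D/\#[H]\leq\sum(b_j-1)/H_j<\theta$.
\end{proof}

From now on, for $n\geq2$, let $\delta=\frac12(2n^2)^{-n}$. A \emph{$b$-brick} is a Ferrers diagram $F\subset[b]$ with $\#F\geq\delta\,\#[b]$. Put $D_{<s}=\{\alpha\in D:\alpha_1<s\}$. The next proposition says that reducing by bricks is almost the same as cutting off the top of the diagram.

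\begin{prop}\label{level}
Let $D\subset[H]$ be a Ferrers diagram, and let $\G$ be a sequence of $b$-bricks, where $b\leq H$. Put
$$N=\#D-|\G|,\qquad \omega=\Big(\frac{2n}{\delta}\Big)^n\#[H]\sum_{j\geq2}\frac{b_j-1}{H_j}.$$
Suppose that $p,p'\in\N$ satisfy
$$\#D_{<p+b_1-1}+\omega<N<\#D_{<p'}-\omega.$$
Then $D$ can be reduced successively by all members of $\G$, and the result $D'$ satisfies
$$D_{<p}\subset D'\subset D_{<p'+2b_1-2}.$$
\end{prop}

\begin{proof}
Let $D=D^0\supset D^1\supset\cdots$ be the successive reductions, and let $\tau_i$ be the height of $D^i$ at $(b_2-1,\dots,b_n-1)$. The numbers $\tau_i$ do not increase. Put
$$W=\{\alpha\in[H]:\alpha_j<b_j-1\text{ for some }j\geq2\}.$$
Then $\#W\leq\omega$ and $D^i\subset D_{<\tau_i}\cup W$. Since $\#D^i\geq N$, we get $\tau_i\geq p+b_1$. Thus $[b]\subset D^i$, and the next reduction is possible.

Removing a brick and compressing in direction $1$ changes only heights which are at least $\tau_i$, and lowers each by at most $b_1$. By induction,
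\begin{equation}\label{frozen}
D^{i+1}\supset D_{<\tau_i-b_1}.
\end{equation}
This gives $D_{<p}\subset D'$.

Now let $i$ be the last index with $\#D^i\geq\#D_{<p'}$. More than $\omega/\#[b]$ bricks remain at that moment. By \eqref{frozen} we have $\tau_i\leq s:=p'+b_1-1$.

By Lemma \ref{box}, every brick contains $[c]$, where $c_j=\lceil\delta b_j/n\rceil$. Tile $\N^n$ by translates of $[c]$, called blocks, and let $E$ be the union of the blocks meeting $D^i$. Call a block \emph{high} if its least corner has first coordinate at least $s$. The least corner of a high block of $E$ lies in $D^i$, and hence in $W$. We have $c_j\leq H_j$, and $c_j\leq b_j-1$ whenever $b_j\geq2$. So the number of high blocks of $E$ is at most
$$\sum_{j\geq2}\Big\lceil\frac{b_j-1}{c_j}\Big\rceil\prod_{l\neq j}\Big\lceil\frac{H_l}{c_l}\Big\rceil\leq2^n\frac{\#[H]}{\#[c]}\sum_{j\geq2}\frac{b_j-1}{H_j}\leq\frac{\omega}{\#[b]}.$$

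Each time we reduce $D^i$ by a brick, reduce $E$ by $[c]$. The result is again a union of blocks, and it contains the current diagram. The tallest column of blocks loses one block, and compressions in the other directions do not change first coordinates. So the number of high blocks drops by one at each step until it is zero. At the end there are none, and $D'\subset D_{<s+c_1-1}\subset D_{<p'+2b_1-2}$.
\end{proof}

\section{Interpolation along a curve.}

In this section $n\geq2$ and all members of $\F$ are gentle. We first make the diagram of monomials long and steep. Then we use its steepness to cut nodes.

\begin{prop}\label{reshape}
Let $q,\kappa\geq1$ and $h\geq3n$ be integers, and put $d=qh$, $t=q^n$ and
$$S(c)=\{(a,\gamma)\in\N^n:a/t+|\gamma|<c\}.$$
Let $T_d\subset D\subset T_{\kappa d}$ and $\#D=|\F|$. Suppose that $(\F,D')$ is generically correct for every $t$-steep Ferrers diagram $D'$ with $\#D'=\#D$ and $S(h/3)\subset D'\subset S(2\kappa h)$. Then $(\F,D)$ is generically correct.
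\end{prop}

\begin{proof}
The substitutions $x\mapsto ax+b$, $y_j\mapsto a_jy_j+\psi_j(x)$ with $\deg\psi_j\leq t$ form a connected solvable group. It preserves each $V_{S(c)}$, and by Lemma \ref{coord} it preserves generic correctness. Its fixed subspaces are the spaces $V_{D'}$ with $D'$ a $t$-steep Ferrers diagram. By Lemma \ref{borel}, $(\F,V)$ is generically correct for every space $V$ of dimension $\#D$ between $V_{S(h/3)}$ and $V_{S(2\kappa h)}$. It remains to degenerate $V_D$ to such a space.

Put $u_j=y_j^q-x-j$. Near a point with $x=0$, $u=0$, we may use $(x,u)$ as coordinates, by Lemma \ref{coord}. The polynomials $x^ay^\beta u^\gamma$ with $\beta\in[q]^k$ and $a+|\beta|+q|\gamma|<\kappa d$ form a basis of $V_{T_{\kappa d}}$. On the curve $u=0$ the functions $x^ay^\beta=x^a\prod(x+j)^{\beta_j/q}$ are linearly independent, since different $\beta$ give different monodromy.

Choose rationally independent weights $w_j>0$. Write each nonzero element of $V_D$ as $\sum f_\gamma u^\gamma$, with $f_\gamma$ in the span of the $x^ay^\beta$, and take its term of least weight $w\cdot\gamma$. Let $W_\gamma$ be the span of the resulting coefficients of $u^\gamma$, restricted to $u=0$. Under $u_j=\eta^{w_j}v_j$ the space $V_D$ converges to $\bigoplus W_\gamma v^\gamma$. By (c), this degenerates further to a monomial space with heights $\dim W_\gamma$.

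We have $\dim W_\gamma\leq q^k\kappa d=\kappa th$, and $W_\gamma=0$ for $|\gamma|\geq\kappa h$. If $|\gamma|<h/3$ and $a<d/3$, then $x^ay^\beta u^\gamma\in V_{T_d}$, because $|\beta|\leq kq\leq d/3$. Hence $\dim W_\gamma\geq th/3$ for $|\gamma|<h/3$. The limit therefore lies between $V_{S(h/3)}$ and $V_{S(2\kappa h)}$.
\end{proof}

For a gentle diagram $F$ and $0<\sigma<1$, let $F^\sigma$ be the diagram of height $\lceil\sigma\hgt_F\rceil$. It is again gentle.

\begin{prop}\label{split}
Let $\F=(F_1,\dots,F_r)$, let $1\leq g\leq r$, and let $D$ be a $2g$-steep Ferrers diagram with $\#D=|\F|$. For $\gamma=(j,\beta)\in\N\times\N^{k-1}$ put
$$a(\gamma)=\hgt_D(2j,\beta),\qquad b(\gamma)=\hgt_D(2j+1,\beta).$$
For $i\leq g$ let $\sigma_i\in(0,1)$ be irrational, and put $\lambda_i=\hgt_{F_i}$, $\mu_i=\lambda_i-\lceil\sigma_i\lambda_i\rceil$ and $\mu=\sum_{i\leq g}\mu_i$. Assume that $\sum_{i\leq g}\lambda_i\leq b$.

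Then $a+b-\mu$ is the height of a Ferrers diagram $D'$. If
$$\big((F_1^{\sigma_1},\dots,F_g^{\sigma_g},F_{g+1},\dots,F_r),\,D'\big)$$
is generically correct, then so is $(\F,D)$.
\end{prop}

\begin{proof}
Since $F_i$ is gentle, $\mu_i=\lfloor(1-\sigma_i)\lambda_i\rfloor$ drops by at most $1$ from $\gamma$ to $\gamma+e_l$. So $\mu$ drops by at most $g$. It follows that $D'$ is a $g$-steep Ferrers diagram, and it has the required cardinality.

Write the coordinates for the problem on $D'$ as $(z,v)\in\C\times\C^k$. Choose nodes $(z_i,v_i)$, with distinct $z_i$, at which this problem has no nonzero solution. The substitutions $v\mapsto v+\psi(z)$ with $\deg\psi\leq g$ preserve $V_{D'}$. By Lemma \ref{coord} we may therefore assume that $v_i=0$ for $i\leq g$.

Suppose that $(\F,D)$ is not generically correct. We shall construct a nonzero solution at these nodes by taking three limits. Fix a small $\eta>0$, and put $s_i=1+\eta z_i$ for all $i\leq r$.

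\smallskip
\emph{Step 1. Passing to a hyperelliptic curve.}
Write $y=y_1$. For small $\varepsilon>0$ let $\Gamma_\varepsilon$ be the curve
$$y^2=\Phi_\varepsilon(x):=x\prod_{i\leq g}\big((x-s_i^2)^2-\varepsilon\big).$$
Put $u=(y^2-\Phi_\varepsilon(x),y_2,\dots,y_k)$. Since $\deg\Phi_\varepsilon=2g+1\leq4g$ and $D$ is $2g$-steep, a triangular change of basis gives
$$V_D=\bigoplus_\gamma W_\gamma u^\gamma,\qquad W_\gamma=\{A(x)+yB(x):\deg A<a(\gamma),\ \deg B<b(\gamma)\}.$$

Let $P_1,\dots,P_r$ be any points of $\Gamma_\varepsilon$ with $y\neq0$. Near $(P_i,0,\dots,0)$ we may use $(x,u)$ as coordinates, by Lemma \ref{coord}. Place the $i$-th node at $x=x(P_i)$, $u=\theta v_i$. Substitute $u=\theta v$, divide the summand $W_\gamma u^\gamma$ by $\theta^{|\gamma|}$, and let $\theta\to0$. The interpolation determinant is zero for all $\theta\neq0$, so its limit is zero.

Hence there is a nonzero function $f^\varepsilon=\sum f^\varepsilon_\gamma v^\gamma$ on $\Gamma_\varepsilon\times\C^k$, with $f_\gamma^\varepsilon\in W_\gamma$, which vanishes on every $F_i(P_i,v_i)$. For $i\leq g$ this means that $f_\gamma^\varepsilon$ vanishes to order at least $\lambda_i(\gamma)$ at $P_i$.

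\smallskip
\emph{Step 2. Pinching the handles.}
The curve $\Gamma_0$ is parametrized by
$$x=s^2,\qquad y=s\,\pi(s^2),\qquad\text{where }\pi(x)=\prod_{i\leq g}(x-s_i^2).$$
For $i\leq g$ it has a double point with branches at $s=\pm s_i$. For $i>g$, choose $P_i$ tending to the smooth point $s=s_i$ as $\varepsilon\to0$.

For $i\leq g$, write $\Phi_\varepsilon=((x-s_i^2)^2-\varepsilon)R^2$ near $x=s_i^2$, with $R(x,\varepsilon)$ holomorphic and nonzero. Put
$$\zeta=x-s_i^2+y/R,\qquad\zeta'=x-s_i^2-y/R.$$
In these coordinates $\Gamma_\varepsilon$ is $\zeta\zeta'=\varepsilon$. Choose the sign of $R$ so that the branch $\zeta'=0$ of $\Gamma_0$ corresponds to $s=s_i$. Let $P_i$ be the point with $\zeta=\varepsilon^{1-\sigma_i}$. It has $y\neq0$, since $\sigma_i\neq1/2$.

Normalize the coefficient vectors of $f^\varepsilon$ and pass to a convergent sequence with $\varepsilon\to0$. The limit is a nonzero polynomial $f=\sum f_\gamma(s)v^\gamma$ with
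\begin{equation}\label{form}
f_\gamma(s)=A(s^2)+s\,\pi(s^2)B(s^2),\qquad\deg A<a(\gamma),\quad\deg B<b(\gamma).
\end{equation}
It vanishes on $F_i(s_i,v_i)$ for $i>g$. We claim that for $i\leq g$
\begin{equation}\label{orders}
\ord_{s_i}f_\gamma\geq\sigma_i\lambda_i(\gamma),\qquad\ord_{-s_i}f_\gamma\geq(1-\sigma_i)\lambda_i(\gamma).
\end{equation}

We may assume $f_\gamma\neq0$. Denote the two orders by $o_+$ and $o_-$, and abbreviate $\sigma=\sigma_i$, $\lambda=\lambda_i(\gamma)$, $T=-\ln\varepsilon$. Fix $\tau_0$ so large that $f_\gamma$ has no zeros with $0<|\zeta|\leq e^{-\tau_0}$ on the first branch, or with $0<|\zeta'|\leq e^{-\tau_0}$ on the second. For $\tau_0\leq\tau\leq T-\tau_0$, let $J(\tau)$ be the mean of $\ln|f_\gamma^\varepsilon|$ over the circle $|\zeta|=e^{-\tau}$ in $\Gamma_\varepsilon$.

By Jensen's formula, $J$ is convex and piecewise linear, and its slope jumps by at least $\lambda$ at $\tau=(1-\sigma)T$. On the two boundary circles $f^\varepsilon_\gamma$ converges uniformly to $f_\gamma$. So the values of $J$ at the two ends are bounded, and for small $\varepsilon$ its slopes there are $-o_+$ and $o_-$. Integrating the slope on both sides of the jump gives
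$$(\sigma\lambda-o_+)T\leq O(1),\qquad\big((1-\sigma)\lambda-o_-\big)T\leq O(1).$$
Letting $T\to\infty$ proves \eqref{orders}.

Thus $f$ vanishes on $F_i^{\sigma_i}(s_i,0)$ for $i\leq g$. Since $\sigma_i$ is irrational, we also get
\begin{equation}\label{minus}
\ord_{-s_i}f_\gamma\geq\mu_i(\gamma)+1\qquad\text{whenever }\lambda_i(\gamma)>0.
\end{equation}

\smallskip
\emph{Step 3. Magnifying near $s=1$.}
We now have such a polynomial $f=f^\eta$ for every small $\eta$. Normalize so that, along a sequence $\eta\to0$,
$$f^\eta(1+\eta z,v)\longrightarrow\phi=\sum\phi_\gamma(z)v^\gamma\neq0.$$
Then $\phi$ vanishes on $F_i^{\sigma_i}(z_i,0)$ for $i\leq g$ and on $F_i(z_i,v_i)$ for $i>g$. To reach a contradiction it suffices to show that $\phi\in V_{D'}$.

Fix $\gamma$ with $\phi_\gamma\neq0$, put $\nu=\deg\phi_\gamma$, and omit $\gamma$ from $a,b,\mu,\mu_i,\lambda_i$. We must prove $\nu<a+b-\mu$. Choose constants $\chi_\eta$ so that $Q^\eta=\chi_\eta f^\eta_\gamma$ converges, along a subsequence, to a nonzero polynomial $Q(s)$. Then
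$$Q^\eta(1+\eta z)=\chi_\eta\big(\phi_\gamma(z)+o(1)\big).$$
The coefficient of $z^\nu$ on the left is $O(\eta^\nu)$, so $\chi_\eta=O(\eta^\nu)$. Consequently
\begin{equation}\label{small}
\ord_1Q\geq\nu,\qquad Q^\eta(s_i)=O(\eta^\nu).
\end{equation}
By \eqref{form}, the even part of $Q$ is a polynomial in $s^2$ of degree less than $a$. Its odd part is $s$ times a polynomial in $s^2$ of degree less than $b+g$.

If $b=0$, then $\mu=0$ and the odd part is zero. So $Q$ has at most $a$ terms, and $\nu<a$ by (d).

Let $b>0$, and suppose that $\nu\geq a+b-\mu$. We have $a\geq b+g$ by steepness, and $b\geq\mu$ by assumption. Hence $\nu\geq g+\mu$. Consider the Hermite data of $Q^\eta$ at the points $-s_i$, $i\leq g$, taken with multiplicities $\mu_i+1$.
\begin{itemize}
\item If $\lambda_i>0$, these data vanish, by \eqref{minus}.
\item If $\lambda_i=0$, there is a single datum. By \eqref{form} and \eqref{small} it equals $Q^\eta(-s_i)=Q^\eta(s_i)=O(\eta^\nu)$.
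\end{itemize}
The points are $-1-\eta z_i$ with fixed distinct $z_i$. So the divided differences of order $l<g+\mu$ are $O(\eta^{\nu-l})$, and they tend to zero. They also tend to the Taylor coefficients of $Q$ at $-1$. Therefore $\ord_{-1}Q\geq g+\mu$.

It follows that $(s^2-1)^{g+\mu}$ divides $Q$, and hence its even and odd parts. The quotient has at most $(a-g-\mu)+(b-\mu)$ terms. By (d),
$$\nu\leq\ord_1Q<(g+\mu)+(a+b-g-2\mu)=a+b-\mu,$$
contrary to our supposition.
\end{proof}

\section{Main results.}

The following statement is the one suited to induction on $n$.

\begin{thm}\label{main}
For all integers $n,\kappa\geq1$ there is a constant $C(n,\kappa)$ with the following property. Let $d\geq C(n,\kappa)\,m(\log2m)^{c_n}$ be an integer, and let $V$ be a space with
$$V_{T_d}\subset V\subset V_{T_{\kappa d}}.$$
Let $\mathbf Z$ be a sequence of finite subschemes of $\C^n$ of order at most $m$, of total length $\dim V$. Then $(\mathbf Z,V)$ is generically correct.
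\end{thm}

\begin{proof}
\emph{Step 1. Passing to diagrams.}
Choose rationally independent weights $w_j\in[1,1+1/m)$. Apply the map $x_j\mapsto\eta^{w_j}x_j$ to $\mathbf Z$ and to $V$, and let $\eta\to0$. The space $V$ converges to a monomial space between $V_{T_d}$ and $V_{T_{\kappa d}}$. Each scheme converges to the scheme $F(0)$ of its initial ideal. Monomials of degree less than $m$ have smaller weight than all others, so $F\subset T_m$.

By semicontinuity it suffices to treat problems $(\F,D)$ with $T_d\subset D\subset T_{\kappa d}$ and all $F_i\subset T_m$. For $n=1$, compression turns this into classical Hermite interpolation. So let $n\geq2$, and assume the theorem in dimension $k=n-1$.

\smallskip
\emph{Step 2. Making the diagrams large and gentle.}
We may assume $\#T_d\geq m^n$. Since $\#F_i\leq m^n$, we can divide $\F$ into groups, each of total size between $m^n$ and $3m^n$.

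Starting from $[2nm]^n$, we can reduce by all members of one group. Indeed, at least half of the box always remains, so the current diagram contains $[m]^n$ by Lemma \ref{box}. Complete the group with simple nodes and apply Lemma \ref{reduce}. This shows that general translates of its members impose independent conditions on $V_{[2nm]^n}$. Their union is then one scheme of order at most $2n^2m$.

Replace each group by this union, repeat Step 1, and rename $2n^2m$ as $m$. This affects only the constant in the theorem. Now
\begin{equation}\label{fat}
F_i\subset T_m,\qquad\#F_i\geq2\delta m^n.
\end{equation}

Next consider the group of substitutions $x\mapsto ax$, $y_j\mapsto a_jy_j+b_jx$. Let $\m$ be the ideal of the origin. The group acts on the projective scheme of tuples $(V,I_1,\dots,I_r)$, where $V$ is as in the theorem and $I_i\supset\m^m$ is an ideal of colength $\#F_i$. Generic correctness is an open invariant condition. At a fixed point $V$ is monomial and each $I_i$ comes from a gentle diagram. By Lemma \ref{borel} we may assume that all $F_i$ are gentle.

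\smallskip
\emph{Step 3. Choosing the parameters.}
Put
$$K=24(n+1)\kappa,\qquad\rho=8K^k,\qquad\kappa'=3k^2K^k.$$
Let $M=\lceil C_1(\log2m)^{c_k}\rceil$, where $C_1=C_1(n,\kappa)$ is so large that
\begin{equation}\label{M}
M\geq\rho^2,\qquad M>12n\rho\Big(\frac{2nK}{\delta}\Big)^n,\qquad M\geq3kK^{k}\,C(k,\kappa')(\log2m)^{c_k}.
\end{equation}
Put
$$h=Mm,\qquad g_0=\lceil\rho^2\delta^{-1}M^k(3+\log m)\rceil,\qquad q=\Big\lfloor\frac d{3(n+1)h}\Big\rfloor,$$
and let $t=q^n$, $L=th$. Since $c_n=c_k+(kc_k+1)/n$, a large enough $C(n,\kappa)$ guarantees $t\geq2g_0$.

Apply Proposition \ref{reshape} with $3(n+1)h$ and $2\kappa$ in place of $h$ and $\kappa$. It allows us to assume that $D$ is a $t$-steep Ferrers diagram with
$$S((n+1)h)\subset D\subset S(Kh/2).$$
The functions $a,b$ of Proposition \ref{split} are then at least $L$ on $[h]^k$, at most $KL/2$ everywhere, and zero outside $[Kh]^k$. In particular $|\F|=\#D\geq2Lh^k$.

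\smallskip
\emph{Step 4. Cutting nodes.}
For an integer $1\leq A<m$, choose an irrational $\sigma\in(A/2m,A/m)$. By \eqref{fat}, each $F_i^\sigma$ is an $(A,m,\dots,m)$-brick. We say that it is $F_i$ \emph{cut to thickness $A$}. For $A=m$ we leave $F_i$ unchanged; it is an $(m,\dots,m)$-brick already.

Define $J$ by $\rho^J\leq L<\rho^{J+1}$, and for $0\leq j\leq J$ put
$$A_j=\min\{m,\max\{1,\rho^{j-1}\}\}.$$
By \eqref{M} we have $A_J=m$. Take the diagrams $F_i$ in order and distribute them into sequences $\mathbf P,\G_0,\dots,\G_J$. Those in $\mathbf P$ are cut to thickness $1$, and those in $\G_j$ to thickness $A_j$. Write
$$N_j=|\mathbf P|+|\G_0|+\dots+|\G_{j-1}|,\qquad0\leq j\leq J.$$
We close $\mathbf P$ as soon as $N_0\geq h^k/3$, and we close $\G_{j-1}$ as soon as $N_j\geq\rho^jh^k/3$. The sequence $\G_J$ takes all remaining diagrams. The last brick counted in $N_j$ has size at most $\rho^jm^k$, so
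\begin{equation}\label{N}
\tfrac13\rho^jh^k\leq N_j\leq\tfrac23\rho^jh^k.
\end{equation}

At most $3+\log m$ of the sequences have thickness less than $m$. By \eqref{N}, each of these has at most $\rho^2\delta^{-1}M^k$ members. So the number $g$ of diagrams which are actually cut is at most $g_0$. The sequences before $\G_J$ use original diagrams of total size at most $g_0m^n+\frac23\rho^Jh^k<2Lh^k$, so the supply never runs out.

The diagram $D$ is $2g$-steep. The heights of the $g$ diagrams to be cut add up to at most $gm\leq L$, and they vanish outside $[m]^k$. So Proposition \ref{split} applies. It remains to prove that $((\mathbf P,\G_0,\dots,\G_J),D')$ is generically correct, where $D'$ is a Ferrers diagram with
$$[L]\times[h]^k\subset D'\subset[KL]\times[Kh]^k.$$

\smallskip
\emph{Step 5. Reducing to one layer.}
We reduce $D'$ by $\G_J,\G_{J-1},\dots,\G_0$, in this order. We claim that the diagram $E$ reached just before $\G_j$ satisfies
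\begin{equation}\label{inv}
[\rho^j]\times[h]^k\subset E\subset[K\rho^{j+1}]\times[Kh]^k.
\end{equation}
This holds for $j=J$. Given \eqref{inv}, apply Proposition \ref{level} to $E$ and $\G_j$ with
$$H=(K\rho^{j+1},Kh,\dots,Kh),\qquad p=\lfloor\rho^{j-1}\rfloor,\qquad p'=\rho^j.$$
Here $N=N_j$, and $\omega<\frac1{12}\rho^jh^k$ by \eqref{M}. Moreover,
$$\#E_{<p+A_j-1}\leq2\rho^{j-1}K^kh^k=\tfrac14\rho^jh^k,\qquad\#E_{<p'}\geq\rho^jh^k.$$
By \eqref{N} the hypothesis of the proposition holds. The reduced diagram lies between $E_{<p}$ and $E_{<\rho^j+2A_j-2}$. For $j\geq1$ this gives \eqref{inv} for $j-1$.

For $j=0$ we have $A_0=1$. So the final diagram $E^*$ lies in $\{0\}\times[Kh]^k$, and $\#E^*=|\mathbf P|\geq h^k/3$. The members of $\mathbf P$ lie in $\{0\}\times T^k_m$. Thus $(\mathbf P,E^*)$ is a problem in $k$ variables.

By Lemma \ref{box}, $E^*$ contains $[h']^k$ with $h'=\lceil h/(3kK^{k-1})\rceil$. Hence $T^k_{h'}\subset E^*\subset T^k_{\kappa'h'}$. By \eqref{M} and the induction hypothesis, $(\mathbf P,E^*)$ is generically correct. Lemma \ref{reduce} finishes the proof.
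\end{proof}

If the total length differs from $\dim V$, we can add simple points, or pass to subschemes, until the two are equal. Neither operation spoils the bound on the order. So for any total length, general translates impose conditions of maximal rank on the spaces $V$ of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{translates}]
Take $V=V_{T_{d+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
The set $B$ of the first $N$ exponents satisfies $T_d\subset B\subset T_{d+1}$ for some $d$, and $N\leq(d+1)^n$. For large $C$, Theorem \ref{main} applies with $\kappa=2$. So for general nodes the first $N$ monomials are a basis modulo the interpolation ideal, and they are therefore the standard monomials.
\end{proof}

As in the mixed problems of \cite{D1}, only part of the conditions need come from nodes of low order.

\begin{thm}
For all $n,\kappa$ there is a constant $C$ with the following property. Let $T_d\subset D\subset T_{\kappa d}$, and let $\F$ be a sequence of Ferrers diagrams contained in $T_{d/C}$, with $|\F|=\#D$. Suppose that $d\geq Cm(\log2m)^{c_n}$, and that the members of $\F$ contained in $T_m$ have total size at least $d^n/\kappa$. Then $(\F,D)$ is generically correct.
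\end{thm}

\begin{proof}
Reduce $D^\downarrow\subset[\kappa d]^n$ by the members of $\F$ not contained in $T_m$. At least $d^n/\kappa$ points always remain. By Lemma \ref{box}, the current diagram contains $[d']^n$ with $d'=\lceil d/(n\kappa^n)\rceil$. So for large $C$ all these reductions are possible. The result lies between $T_{d'}$ and $T_{n^2\kappa^{n+1}d'}$, and Theorem \ref{main} applies to it.
\end{proof}

\rem Theorem \ref{translates} is false in characteristic $p>0$ for every $n\geq2$. The polynomials of degree at most $d$ decompose as $\bigoplus_{\beta\in[p]^n}x^\beta U_\beta$, where $U_\beta$ consists of the polynomials in $x_1^p,\dots,x_n^p$ of degree at most $(d-|\beta|)/p$ in these variables. A translate of the scheme $x_1^p=\dots=x_n^p=0$ imposes one condition on each summand. For large $d$, two summands differ in dimension by more than one. Maximal rank fails when the number of translates lies strictly between these dimensions.

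\section{General embeddings.}

To deduce Theorem \ref{embed} we bound the order of a scheme in general coordinates by its length. In the plane, bounds of this kind are due to Shustin \cite{S}. The proof below is the usual argument for generic initial ideals.

\begin{lem}\label{order}
Let $Z\subset\C^n$ be a scheme of length $\ell$ supported at the origin. For some local automorphism $\varphi$, the scheme $\varphi(Z)$ has order at most $\lceil2n^2\ell^{1/n}\rceil$.
\end{lem}

\begin{proof}
Let $R=\C[x_1,\dots,x_n]/\m^{\ell+1}$, and let $(\xi_\alpha)$ be the basis of $R^*$ dual to the monomials. The annihilator of the ideal of $Z$ is an $\ell$-dimensional subspace of $R^*$. Let $\Omega\subset\bigwedge^\ell R^*$ be the span of the orbit of its Pl\"ucker vector under the connected group $\operatorname{Aut}R$.

Give the variables rationally independent weights so close to $1$ that the induced order on $T_{\ell+1}$ refines the degree. For general $\varphi\in\operatorname{Aut}R$, let $F$ be the monomial basis of $\mathcal O_{\varphi(Z)}$ of least total weight. It is unique, since the monomials have distinct weights. A general $\varphi$ has every Pl\"ucker coordinate nonzero which is nonzero somewhere on the orbit. As $\Omega$ is invariant under the torus, $\xi_F=\bigwedge_{\alpha\in F}\xi_\alpha$ belongs to $\Omega$ and has the least weight in it.

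The derivation $x_j^2\,\partial/\partial x_l$ acts on $R^*$ and preserves $\Omega$. It sends $\xi_\alpha$ to a nonzero multiple of $\xi_{\alpha-2e_j+e_l}$ if $\alpha_j\geq2$, and to zero otherwise. It lowers weights, so it kills $\xi_F$. Hence $\alpha\in F$ and $\alpha_j\geq2$ imply $\alpha-2e_j+e_l\in F$.

Let $\alpha\in F$ and $s=\lfloor\alpha_j/2\rfloor$. Then $F$ contains the distinct points $\alpha-2|\gamma|e_j+\gamma$ for all $\gamma\in\N^n$ with $|\gamma|\leq s$. So $\ell\geq\binom{s+n}n\geq((s+1)/n)^n$, and $\alpha_j<2n\ell^{1/n}$. Thus $|\alpha|<2n^2\ell^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
The embeddings of one component of $Z$ in the smooth locus of $X$ form a bundle over that locus. Its fibre is an open subset of the space of $n$-tuples of elements of the maximal ideal of the component. So all embeddings of $Z$ form an irreducible variety. Maximal rank is an open condition on it, and it suffices to find one good embedding for each $d$.

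By Lemma \ref{order}, the components of $Z$ embed in $\C^n$ as schemes $Z_i$ of order at most $m=\lceil2n^2\ell^{1/n}\rceil$. Put $\kappa=\deg X+1$ and $d_0=\lceil C(n,\kappa)m(\log2m)^{c_n}\rceil$, and let $d\geq d_0$.

At a smooth point of $X$, choose $n$ affine coordinates of the ambient space which are local coordinates $x$ on $X$. Regard $H^0(\mathcal O_X(d))$ as a space of functions of $x$. It contains $V_{T_d}$, and by B\'ezout's theorem its nonzero elements vanish at the point to order at most $d\deg X$. Under $x\mapsto\eta x$ it converges to the span $V$ of the lowest homogeneous parts of its elements, and $V_{T_d}\subset V\subset V_{T_{\kappa d}}$.

By Theorem \ref{main}, some disjoint translates of the $Z_i$ impose conditions of maximal rank on $V$. For small $\eta$, their images under $x\mapsto\eta x$ give an embedding of $Z$ of maximal rank in degree $d$.

Finally, $h^0(\mathcal O_X(d_0))\leq(\kappa d_0)^n$, which is at most the length of $Z$ when $C$ is large. So the restriction map is injective in degree $d_0$, and hence in all lower degrees. It is surjective in all large degrees for any embedding, and by semicontinuity only finitely many degrees need to be considered.
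\end{proof}

Under projective transformations the conditions at a node need not even define an ideal. Conditions of order one were studied in \cite{BO}.

\begin{thm}
Let $d\geq Cm(\log2m)^{c_n}$, with $C\geq1$ as in Theorem \ref{translates}. Let $U$ be the space of forms of degree $d$ in $x_0,\dots,x_n$. Let $U_1,\dots,U_r\subset U$ be arbitrary subspaces, each containing all forms of multiplicity at least $m$ at $o=(1:0:\dots:0)$. Then for general $g_i\in GL_{n+1}$
$$\dim\bigcap_ig_iU_i=\max\Big\{0,\dim U-\sum_i\operatorname{codim}U_i\Big\}.$$
\end{thm}

\begin{proof}
Let $B$ be a triangular Borel subgroup fixing $o$. The conclusion is an open condition on $(U_1,\dots,U_r)$, invariant under $B^r$. By Lemma \ref{borel} we may assume that each $U_i$ is fixed by $B$. Then $U_i$ is spanned by monomials and is invariant under the operators $x_j\,\partial/\partial x_0$. After setting $x_0=1$, it consists of the polynomials of degree at most $d$ vanishing on $F_i(0)$, for some Ferrers diagram $F_i\subset T_m$. Theorem \ref{translates} shows that the conclusion holds when the $g_i$ are general translations.
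\end{proof}

\end{document}
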